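\documentclass[11pt]{article}
\usepackage{amsfonts,mathrsfs,amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Bsp}[Def]{Example}
\numberwithin{equation}{section}

\newcommand{\add}{{\rm add}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Nat}{{\rm Nat}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\tp}{{\rm top}}
\newcommand{\Img}{{\rm Im}}
\newcommand{\HH}{{\rm H}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\modcat}{\mbox{\rm -mod}}
\newcommand{\Modcat}{\mbox{\rm -Mod}}
\newcommand{\stmc}{\mbox{\rm -\underline{mod}}}
\newcommand{\Stmc}{\mbox{\rm -\underline{Mod}}}
\newcommand{\lra}{\longrightarrow}
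\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Dv}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

{\Large\bf
\begin{center}
Stable and derived equivalences of algebras with\\ finitely many torsionless divisible modules
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over a perfect field such that only finitely many indecomposable modules are both submodules of projective modules and quotients of injective modules. Representation-finite algebras, monomial algebras, quasi-tilted algebras, Auslander algebras and principal centralizer matrix algebras all have this property. We prove that, in the absence of nodes and semisimple summands, every stable equivalence between $A$ and any other algebra is of Morita type. Over an algebraically closed field it therefore lifts to a derived equivalence. Thus every algebra stably equivalent to $A$ is reached from $A$ by changing nodes and semisimple summands and by almost $\nu$-stable derived equivalences. The proof rests on a criterion that needs no finiteness hypothesis: a stable equivalence between algebras without nodes and semisimple summands is of Morita type as soon as it is induced by some linear functor between module categories.
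\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $R$ be a field, and let $A$ and $B$ be finite-dimensional $R$-algebras. A \emph{stable equivalence} between $A$ and $B$ is an $R$-linear equivalence $F:A\stmc\to B\stmc$ of their module categories modulo projective modules. Following Brou\'e \cite{Br}, it is \emph{of Morita type} if $F\simeq M\otimes_A-$, where ${}_BM_A$ and ${}_AM'_B$ are finite-dimensional bimodules, projective on each side, such that
$$M'\otimes_BM\simeq A\oplus P\quad\mbox{and}\quad M\otimes_AM'\simeq B\oplus Q$$
for projective bimodules $P$ and $Q$.

Morita equivalent algebras are always linked by a bimodule, and derived equivalent algebras by a complex of bimodules \cite{Ri1}. For stable equivalences, studied since the work of Auslander and Reiten \cite{AR1}, there is no such general theorem. A stable equivalence does not see projective modules, and its definition asks for no compatibility with exact sequences. Most methods for comparing two stably equivalent algebras therefore assume Morita type from the start.

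This assumption is known to be harmless in some special cases. For representation-finite self-injective algebras over an algebraically closed field, this follows from the work of Asashiba \cite{As}, completed in \cite{Du,CKL,LL}, which depends on the classification of these algebras. Li and Xi studied the centralizer $S_n(c,R)$ of a matrix $c\in M_n(R)$. They proved that two representation-finite algebras of this form over a perfect field are stably equivalent of Morita type whenever they are stably equivalent \cite[Corollary 1.3(2)]{LX}, and asked for a description of stable equivalence for all $S_n(c,R)$. They later gave one in terms of matrices (see the introduction of \cite{CX}). Stable equivalences of quadratic monomial algebras are studied in \cite{CXg}. Behind these results lies the following general problem.

\medskip
{\bf Question}: For which algebras $A$ is every stable equivalence between $A$ and another algebra of Morita type, or even induced by a derived equivalence?

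\medskip
One restriction is classical. A \emph{node} is a non-projective, non-injective simple module such that the almost split sequence starting at it has a projective middle term. Mart\'inez-Villa \cite[Theorem 2.10]{MV1} constructed, for each algebra $A$, a stably equivalent algebra without nodes. We write $A^\circ$ for this algebra with its semisimple summands deleted. The passage from $A$ to $A^\circ$ is in general not of Morita type, so the question has to be asked for algebras without nodes.

A module is \emph{torsionless} if it is a submodule of a projective module, and \emph{divisible} if it is a quotient of an injective module.

\begin{Def}
An algebra is \emph{TD-finite} if, up to isomorphism, only finitely many of its finitely generated indecomposable modules are both torsionless and divisible.
\end{Def}

This condition puts no restriction on the representation type. By Proposition \ref{classes}, the following algebras are TD-finite:

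\smallskip
(a) representation-finite algebras and, more generally, torsionless-finite algebras;

(b) endomorphism algebras of generator-cogenerators over representation-finite algebras, in particular Auslander algebras and all centralizer matrix algebras $S_n(c,R)$;

(c) monomial algebras;

(d) laura algebras, in particular tilted and quasi-tilted algebras;

(e) algebras having no nonzero homomorphism from an injective to a projective module.

\smallskip
Our main result answers the question for all of them.

\begin{Theo}\label{main}
Let $R$ be a perfect field, and let $A$ and $B$ be finite-dimensional $R$-algebras without nodes and semisimple summands. Suppose that $A$ is TD-finite, and let $F:A\stmc\to B\stmc$ be any stable equivalence. Then

$(1)$ $F$ is of Morita type.

$(2)$ If $R$ is algebraically closed, then $F$ lifts to an iterated almost $\nu$-stable derived equivalence. In particular, $A$ and $B$ are derived equivalent.

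$(3)$ If $A$ has no nonzero $\nu$-stably projective module, then $F$ lifts to a Morita equivalence.
\end{Theo}

The theorem concerns the given functor $F$, and $B$ is not assumed to belong to any special class. The new assertion is (1). Parts (2) and (3) follow from it by results of Hu and Xi \cite{HX2} on stable equivalences of Morita type; the terminology is recalled in Section \ref{s21}.

A \emph{lifting} of a stable equivalence $F$ is an $R$-linear functor $G:A\modcat\to B\Modcat$ such that $G$ and $F$ are isomorphic as functors from $A\modcat$ to $B\Stmc$. Here $B\Modcat$ is the category of all $B$-modules. No exactness is required of $G$, and its values may be infinite-dimensional. Half of the proof of Theorem \ref{main} is the following criterion, which does not assume TD-finiteness.

\begin{Theo}\label{crit}
Let $R$ be a perfect field, and let $A$ and $B$ be finite-dimensional $R$-algebras without nodes and semisimple summands. A stable equivalence between $A$ and $B$ is of Morita type if and only if it has a lifting.
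\end{Theo}

The other half is the construction of a lifting. The obstructions lie in Hochschild cohomology groups of the category $A\modcat$, and we show that these groups vanish if $A$ is TD-finite. Neither half uses a classification of algebras or of modules.

For algebras with nodes, we obtain a description of the whole stable equivalence class.

\begin{Koro}\label{cor}
Let $A$ and $B$ be non-semisimple finite-dimensional algebras over a perfect field $R$. Suppose that $A$ is TD-finite, for instance, that it belongs to one of the classes {\rm (a)--(e)}.

$(1)$ $A$ and $B$ are stably equivalent if and only if $A^\circ$ and $B^\circ$ are stably equivalent of Morita type.

$(2)$ If $R$ is algebraically closed, then $A$ and $B$ are stably equivalent if and only if there is an iterated almost $\nu$-stable derived equivalence between $A^\circ$ and $B^\circ$.

$(3)$ If the quiver of $A^\circ$ has no oriented cycles, then $A$ and $B$ are stably equivalent if and only if $A^\circ$ and $B^\circ$ are Morita equivalent.
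\end{Koro}

Several ideas in the proof have earlier sources. The behaviour of almost split sequences and torsionless modules under stable equivalences is due to Auslander and Reiten (see \cite{AR1} and \cite[Chapter X]{ARS}). The tower in Lemma \ref{tower} is a version of the obstruction theory for homotopy commutative diagrams \cite{DKS}; compare \cite{Ke} for bimodule complexes and \cite{Mu} for enhancements of finite triangulated categories. Lemma \ref{morita} follows the adjunction arguments of Rickard \cite{Ri2} and of Dugas and Mart\'inez-Villa \cite{DM}.

Section \ref{s2} contains notation and lemmas on stable equivalences, on torsionless and divisible modules, and on Hochschild cohomology of categories. In Section \ref{s3} we prove Theorem \ref{crit}, Theorem \ref{main} and Corollary \ref{cor}, in this order. Section \ref{s4} gives examples, points out the limits of the results and lists some questions.

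\section{Preliminaries}\label{s2}

Throughout, $R$ is a perfect field, algebras are finite-dimensional over $R$, and functors are $R$-linear. Modules are left modules, and maps are composed from right to left. We put $D:=\Hom_R(-,R)$ and $\otimes:=\otimes_R$. The category $A\modcat$ of finitely generated $A$-modules is replaced by a skeleton whenever it serves as an index set.

\subsection{Stable and derived equivalences of algebras}\label{s21}

For modules $U$ and $V$, we write $[U,V]$ for the space of homomorphisms modulo those that factor through a projective module. The word \emph{stably} refers to the category with these morphism spaces. We denote by $\Omega$ the syzygy functor and by $\tau$ the Auslander--Reiten translation. The following standard facts will be used freely.

\smallskip
(S1) Let $Y$ be finitely generated without nonzero projective summands. Every map from $Y$ to a projective module has its image in the radical. Hence a map $Y\to U$ that is stably a section is a section. In particular, a module stably isomorphic to $Y$ is the direct sum of $Y$ and a projective module.

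(S2) A map that factors stably through a surjection $p$ factors through $p$.

(S3) An exact sequence $0\to U\to V\to W\to 0$ of modules gives, for every module $T$, an exact sequence
$$[T,\Omega V]\lra[T,\Omega W]\lra[T,U]\lra[T,V]\lra[T,W],$$
which is natural in $T$ and in the given sequence (see \cite{BM}).

(S4) Products of projective modules are projective. Hence products of modules are products in the stable category, and $\Omega$ commutes with them.

(S5) If the middle term of an almost split sequence is projective, then its first term is simple \cite[V.3]{ARS}. If the first term is simple projective, then the middle term is projective. A simple projective module is never a summand of the middle term.

\smallskip
Let $F:A\stmc\to B\stmc$ be a stable equivalence with quasi-inverse $F^{-1}$. We choose the values of $F$ and $F^{-1}$ without nonzero projective summands. The functor $\overline F:=\tau F\tau^{-1}$ is an equivalence of the module categories modulo injective modules. The Auslander--Reiten formula $\Ext^1(-,W)\simeq D[\tau^{-1}W,-]$ yields
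\begin{equation}\label{ext}
\Ext^1_B(F(-),W)\simeq\Ext^1_A(-,\overline F^{\,-1}W)\quad\mbox{for } W\in B\modcat.
\end{equation}

We need the following form of the results in \cite[X.1]{ARS}.

\begin{Lem}\label{ass}
Let $0\to X\lraf{u}Y\lraf{v}Z\to 0$ be an almost split sequence in $A\modcat$. Let $0\to K\lraf{i}V\lraf{p}W\to 0$ be an exact sequence in $B\modcat$, and suppose that $V$ and $W$ are stably identified with $FY$ and $FZ$ in such a way that $p=F(v)$ stably.

$(1)$ The second sequence is the direct sum of an almost split sequence $0\to X'\to Y'\to FZ\to 0$ and a split sequence of projective modules.

$(2)$ If $Y$ is not projective, then every stable map $w:FX\to K$ with $iw=F(u)$ is a stable isomorphism.
\end{Lem}

{\it Proof.} We use that an irreducible map between non-projective indecomposable modules is stably nonzero.

(1) After splitting off the projective part of $W$, we may assume $W=FZ$. By (S1) and (S2), the map $v$ is not stably a retraction, and every map to $Z$ that is not stably a retraction factors through $v$. These properties pass to $p$ in the stable category. By (S1) and (S2) again, $p$ is right almost split. Thus $V=Y'\oplus V_0$, where $p$ is minimal right almost split on $Y'$ and zero on $V_0$. A non-projective indecomposable summand of $V_0$ would give, by (S1), a non-projective indecomposable summand of $Y$ on which $v$ is stably zero. This is impossible, so $V_0$ is projective.

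(2) We work in the stable category. The sequence $[-,FX]\to[-,FY]\to[-,FZ]$ is exact on $B\stmc$ by (S3). So there is a map $s:K\to FX$ with $F(u)s=i$. Then $F(u)sw=F(u)$ and $iws=i$. Each of $FX$ and $K$ is zero or indecomposable, and neither $Y$ nor $Y'$ is projective. If $FX\ne 0$, then $F(u)\ne 0$, so $sw$ is not nilpotent and hence is invertible. If $K\ne 0$, then $i\neq 0$, and $ws$ is invertible for the same reason. Thus $w$ is an isomorphism in all cases. $\square$

\medskip
Let $\nu=D\Hom_A(-,A)$ be the Nakayama functor. A module $P$ is \emph{$\nu$-stably projective} if $\nu^iP$ is projective for all $i\ge 0$. These modules form a category $\add(Ae)$ with $e^2=e\in A$. The module $Ae$ is injective, and $eAe$ is a self-injective algebra, called the \emph{Frobenius part} of $A$ (see \cite{MV2,HX2}).

A derived equivalence is \emph{almost $\nu$-stable} if the radical tilting complexes associated with it and with its quasi-inverse lie in degrees $\le 0$ and $\ge 0$, respectively, and have $\nu$-stably projective terms in all nonzero degrees. A composite of such equivalences and their quasi-inverses is an \emph{iterated almost $\nu$-stable derived equivalence}. It induces a stable equivalence of Morita type \cite[Theorem 1.1]{HX1}, and a stable equivalence obtained in this way is said to \emph{lift} to it.

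\begin{Lem}\label{hx}{\rm \cite[Theorem 1.1 and Section 3]{HX2}}
Let $F$ be a stable equivalence of Morita type between algebras $A$ and $B$ without semisimple summands.

$(1)$ If $R$ is algebraically closed and the Frobenius part of $A$ is representation-finite, then $F$ lifts to an iterated almost $\nu$-stable derived equivalence.

$(2)$ If the Frobenius part of $A$ is zero, then $F$ lifts to a Morita equivalence.
\end{Lem}

For (2), see also \cite[Lemma 3.3]{LX}.

The finitely presented contravariant functors from $A\modcat$ to vector spaces are closed under kernels, cokernels and extensions. They include all simple functors, and each nonzero one has a simple subfunctor \cite{AR2}.

\begin{Lem}\label{exact}
A finitely presented contravariant functor $\Phi$ on $A\modcat$ that sends almost split sequences to short exact sequences is exact.
\end{Lem}

{\it Proof.} Let $S_Z$ be the simple functor at a non-projective indecomposable module $Z$. The almost split sequence ending at $Z$ gives a projective resolution of $S_Z$, so $\Hom(S_Z,\Phi)=0=\Ext^1(S_Z,\Phi)$. The canonical map $\Phi\to\Hom_A(-,\Phi(A))$ is bijective on projective modules. Hence its kernel and cokernel are finitely presented functors whose simple subfunctors are all of the form $S_Z$. It follows that the kernel is zero. Since $\Hom(S_Z,\Hom_A(-,\Phi(A)))=0$, the cokernel is zero as well. Finally, $\Phi(A)$ is injective, because $\Phi$ would not be exact on the almost split sequence starting at a non-injective summand of $\Phi(A)$. $\square$

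\medskip
The next lemma is well known.

\begin{Lem}\label{bimod}
Let $L$ be a finite-dimensional $A$-$A$-bimodule. If $L_A$ is projective and $L\otimes_AS$ is projective for all simple modules $S$, then $L$ is a projective bimodule.
\end{Lem}

{\it Proof.} Put $E=A/\rad(A)$. As $R$ is perfect, $E\otimes E\opp$ is the quotient of $A\otimes A\opp$ by its radical. Now $\Tor_1^{A\otimes A\opp}(E\otimes E\opp,L)\simeq\Tor_1^A(E,L\otimes_AE)=0$. $\square$

\subsection{Torsionless and divisible modules}

Let $\T(A)$ be the category of submodules of modules in $\add(A\oplus A/\rad(A))$. If $U\subseteq P\oplus S$ with $P$ projective and $S$ semisimple, then $U\cap S$ is a summand of $U$, and its complement embeds in $P$. So $\T(A)$ consists of the direct sums of torsionless and semisimple modules. Dually, the category $\Dv(A)$ of quotients of modules in $\add(DA\oplus A/\rad(A))$ consists of the direct sums of divisible and semisimple modules. Thus $A$ is TD-finite if and only if $\T(A)\cap\Dv(A)=\add(C)$ for some $C\in A\modcat$.

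For $X\in A\modcat$, let $rX$ be the quotient of $X$ by the intersection of the kernels of all maps $X\to A\oplus A/\rad(A)$. Then $rX\in\T(A)$, and every map from $X$ to a module in $\T(A)$ factors uniquely through $rX$. Since the projective modules in $A\modcat$ lie in $\T(A)$,
\begin{equation}\label{refl}
[rX,Z]\lra[X,Z]\ \mbox{ is injective for all } Z\in A\modcat, \mbox{ and bijective for } Z\in\T(A).
\end{equation}

The first part of the next lemma goes back to Auslander and Reiten. Nodes are allowed here.

\begin{Lem}\label{td}
Let $F:A\stmc\to B\stmc$ be a stable equivalence.

$(1)$ $F$ sends $\T(A)$ to $\T(B)$, and $\overline F$ sends $\Dv(A)$ to $\Dv(B)$.

$(2)$ $A$ is TD-finite if and only if $B$ is TD-finite.
\end{Lem}

{\it Proof.} (1) By duality, it suffices to treat $\T(A)$. We show that a non-projective indecomposable module $X$ lies in $\T(A)$ if and only if every epimorphism $X\to X'$ of the category $A\stmc$ is a retraction.

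By (\ref{refl}), $X\to rX$ is an epimorphism in $A\stmc$. If it is stably a retraction, then it is a retraction by (S2). Since $rX\ne 0$, we get $X\simeq rX\in\T(A)$.

Conversely, let $X$ be torsionless or simple, and let $f:X\to X'$ be an epimorphism in $A\stmc$. If $f=0$, then $X'$ is stably zero. Otherwise there is a projective module $P$ and an exact sequence $0\to X\to X'\oplus P\to X''\to 0$ whose first map has $f$ as a component. The map $h:X'\to X''$ satisfies $hf=0$ stably, so $h=0$ stably. By (S3), the identity of $X'$ factors stably through $f$.

(2) Let $X\in\T(A)\cap\Dv(A)$ be indecomposable and not simple, projective or injective. By (S5), the almost split sequence $0\to X\to Y\lraf{v}Z\to 0$ has a non-projective middle term. Represent $F(v)$ by a surjection. A map $w$ as in Lemma \ref{ass}(2) exists by (S3), and hence $FX\simeq\tau FZ=\overline FX$. This module lies in $\T(B)\cap\Dv(B)$ by (1). So $A$ is TD-finite if $B$ is. The converse follows by symmetry. $\square$

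\begin{Lem}\label{frob}
The Frobenius part of a TD-finite algebra is representation-finite.
\end{Lem}

{\it Proof.} Let $eAe$ be the Frobenius part and $\T(A)\cap\Dv(A)=\add(C)$. Since $eAe$ is self-injective, every $V\in eAe\modcat$ is the image of a map between finitely generated projective modules. Hence $V\simeq e\,\Img(f)$ for a map $f$ in $\add(Ae)$. As $Ae$ is projective and injective, $\Img(f)$ is torsionless and divisible. Thus $V\in\add(eC)$. $\square$

\subsection{Hochschild cohomology of categories of modules}

Let $\X$ be a full subcategory of $A\modcat$ that is closed under finite direct sums. We abbreviate $\Hom_A(X,Y)$ to $(X,Y)$. An \emph{$\X$-bimodule} is a bilinear functor $N(X,Y)$ with values in vector spaces, contravariant in $X\in\X$ and covariant in $Y\in\X$. In formulas for bimodules, $X$ and $Y$ always denote these two variables. The Hochschild cohomology $\HH^q(\X,N)$ is the cohomology of the complex with terms
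$$\prod_{X_0,\dots,X_q\in\X}\Hom_R\big((X_0,X_1)\otimes\cdots\otimes(X_{q-1},X_q),\,N(X_0,X_q)\big)$$
and the usual differential \cite{Mi}. It commutes with products of bimodules and turns short exact sequences of bimodules into long exact sequences.

For contravariant functors $U$ and $W$ on $\X$, the bar resolution of $W$ gives
\begin{equation}\label{bar}
\HH^q\big(\X,\Hom_R(W(Y),U(X))\big)\simeq\Ext^q_{\X}(W,U).
\end{equation}
If $W=(-,Z)$ with $Z\in\X$, this is $U(Z)$ for $q=0$ and zero for $q>0$.

\begin{Lem}\label{shapiro}
Let $N$ be an $(A\modcat)$-bimodule with finite-dimensional values. Suppose that, for each $X$, the functor $DN(X,-)$ has a finite resolution by functors $(-,Z)$ with $Z\in\X$. Then $\HH^q(A\modcat,N)\simeq\HH^q(\X,N)$ for all $q$.
\end{Lem}

{\it Proof.} For a contravariant functor $W$ on $A\modcat$, consider the bar complex with terms
$$\bigoplus_{Z_0,\dots,Z_p\in\X}(-,Z_0)\otimes(Z_0,Z_1)\otimes\cdots\otimes(Z_{p-1},Z_p)\otimes W(Z_p),$$
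augmented to $W$. It is an exact functor of $W$, and it is contractible for $W=(-,Z)$ with $Z\in\X$. Hence it is exact for $W=DN(X,-)$. Dualizing, we get an exact sequence $0\to N\to N^0\to N^1\to\cdots$ of bimodules, where
$$N^p(X,Y)=\prod_{Z_0,\dots,Z_p\in\X}\Hom_R\big((Y,Z_0)\otimes(Z_0,Z_1)\otimes\cdots\otimes(Z_{p-1},Z_p),\,N(X,Z_p)\big).$$
By (\ref{bar}), the bimodules $N^p$ have no cohomology in positive degrees, and $\HH^0(A\modcat,N^\bullet)$ is the Hochschild complex of $\X$ with coefficients in $N$. $\square$

\begin{Lem}\label{finite}
Suppose that $\X$ is closed under quotients, and let $\Gamma$ be an algebra. Let $U$ be a contravariant functor from $\X$ to finitely generated projective left $\Gamma$-modules, and $V$ a covariant functor from $\X$ to finitely generated right $\Gamma$-modules. Then $\HH^q(\X,V(Y)\otimes_\Gamma U(X))=0$ for $q\ge 3$.
\end{Lem}

{\it Proof.} Filter $V$ by the subfunctors $V\rad^j(\Gamma)$. Since the values of $U$ are projective, this reduces the claim to the case that $\Gamma$ is semisimple. Then $\Gamma$ is separable, so $V\otimes_\Gamma U$ is a direct summand of $V\otimes U=\Hom_R(DV,U)$. By (\ref{bar}), the cohomology of the latter bimodule is
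$$\Ext^q_\X(DV,U)\simeq D\Tor_q^\X(DV,DU).$$
As $\X$ has cokernels, every finitely presented covariant functor on $\X$ has projective dimension at most $2$. The covariant functor $DU$ is a filtered colimit of such functors. Hence the Tor groups vanish for $q\ge 3$. $\square$

\section{Stable equivalences and bimodules}\label{s3}

In this section, $F:A\stmc\to B\stmc$ is a stable equivalence. One construction will be used several times. For a family of modules $\Phi(Y)$ indexed by $Y\in A\modcat$, define a functor on $A\modcat$ by
$$(I\Phi)(X):=\prod_{Y}\Hom_R\big(\Hom_A(X,Y),\Phi(Y)\big).$$
It is right exact. For any module-valued functor $G$, the natural maps $G\to I\Phi$ correspond bijectively to the families of homomorphisms $G(Y)\to\Phi(Y)$. In particular, there is a canonical embedding $G\to IG$.

\subsection{From liftings to bimodules: Proof of Theorem \ref{crit}}

We improve a given lifting in two stages. First we prescribe the tops of its values.

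\begin{Lem}\label{tops}
If $F$ has a lifting, then it has a lifting $G$ with finite-dimensional values such that
$$\Hom_B(G(-),S)\simeq\Hom_A(-,F^{-1}S)\quad\mbox{for every simple $B$-module } S.$$
Here $F^{-1}S=0$ if $S$ is projective.
\end{Lem}

{\it Proof.} Let $G$ be a lifting. By (S1), each $GX$ is the direct sum of $FX$ and a projective module. Put $J=\rad(B)$. By the Wedderburn--Malcev theorem, $B=E\oplus J$ for a separable subalgebra $E$.

\smallskip
(i) \emph{We may assume that $G$ is right exact.} Regard the embedding $G\to IG$ as a map of functors to vector spaces. Let $G^+$ be the pushout of $B\otimes G\to B\otimes IG$ along the multiplication $B\otimes G\to G$. There is an exact sequence
$$0\lra G\lra G^+\lra B\otimes(IG/G)\lra 0$$
whose last term has free values. As a map of functors to vector spaces, $G\to G^+$ factors through $IG$. Let $G^\infty$ be the union of $G\subseteq G^+\subseteq G^{++}\subseteq\cdots$. Then $G^\infty X$ is the direct sum of $GX$ and a free module, so $G^\infty$ is a lifting. It is also the direct limit of the right exact functors $IG,IG^+,\dots$, and hence right exact.

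\smallskip
(ii) Let $\mathscr F$ be the abelian category of functors $A\modcat\to E\Modcat$. \emph{If $\Phi$ is a left exact contravariant functor from $A\modcat$ to right $E$-modules, then $D\Phi$ is injective in $\mathscr F$.} Indeed, as a functor to vector spaces, $\Phi\simeq\Hom_A(-,\Phi(A))$ is a filtered colimit of representable functors. So
$$W\longmapsto\Nat_R(W,D\Phi)\simeq D(\Phi\otimes_{A\modcat}W)$$
is exact. Since $E$ is separable, $\Hom_{\mathscr F}(-,D\Phi)$ is a direct summand of this functor.

The double dual of a projective module is projective, so $DDG$ is again a lifting. Its top is $DD(G/JG)$, which is injective by what we have just proved. Replacing $G$ by $DDG$, we may assume that $T:=G/JG$ is injective in $\mathscr F$.

\smallskip
(iii) We have $DT(X)=\Hom_B(GX,DE)$. By (S1), a map $GX\to DE$ factors through a projective module if and only if it vanishes on the summand $FX$. Let $T'(X)\subseteq T(X)$ be the common kernel of these maps. Then $T'$ is a subfunctor of $T$ with $T'(X)=\tp(FX)$, and
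$$DT'\simeq[G(-),DE]\simeq[-,N],\quad\mbox{where } N:=F^{-1}(DE).$$
The algebra $E$ acts on $N$ from the right in the stable category. The kernel of $\End_A(N)\to[N,N]$ is nilpotent and $E$ is separable, so this action lifts to a right $E$-action on the module $N$. Thus $T'$ is also a subobject of
$$T_0:=D\Hom_A(-,N)\in\mathscr F.$$
It is an essential subobject: a subfunctor of $\Hom_A(-,N)$ that maps onto $[-,N]$ contains an automorphism of $N$, and so is the whole functor. Since $T$ is injective, the inclusion $T'\to T$ extends to a map $T_0\to T$, which must be a monomorphism. By (ii), $T_0$ is injective. Hence $T=T_0\oplus W$ with $W$ injective and $T'\subseteq T_0$.

\smallskip
(iv) Let $q:G\to T\to W$ be the projection. For each $Y$, the map $q_Y$ vanishes on the summand $FY$, and therefore lifts to a $B$-homomorphism $GY\to B\otimes_EW(Y)$. These lifts define a natural map
$$G\lra I(B\otimes_EW)=B\otimes_EIW.$$
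The embedding $W\to IW$ has a retraction in $\mathscr F$. Composing with it, we obtain a natural map $\tilde q:G\to B\otimes_EW$ that induces $q$ modulo $J$. As $J$ is nilpotent, each $\tilde q_X$ is surjective, and it splits because its target is projective. So the kernel $G'$ of $\tilde q$ is a lifting with $G'/JG'\simeq T_0$. In particular, its values are finite-dimensional, and
$$\Hom_B(G'(-),DE)\simeq\Hom_A(-,N)$$
as functors to right $E$-modules. Multiplication by the primitive idempotents of $E$ gives the assertion. $\square$

\medskip
Such a lifting is already exact, up to a correction at the simple projective modules. This is the only place where nodes have to be excluded.

\begin{Lem}\label{makeexact}
Suppose that $A$ and $B$ have neither nodes nor semisimple summands, and that $F$ has a lifting. Then $F\simeq M\otimes_A-$ for a finite-dimensional bimodule ${}_BM_A$ with the following properties.

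$(1)$ $M$ is projective on each side, and ${}_BM$ is a generator.

$(2)$ $\Hom_B(M,S)$ is stably isomorphic to $F^{-1}S$ for every simple $B$-module $S$.
\end{Lem}

{\it Proof.} Take $G$ as in Lemma \ref{tops}. The functor $\tp(G(-))$ is right exact, so $G$ preserves surjections. Let
$$0\lra X\lraf{u}Y\lraf{v}Z\lra 0$$
be an almost split sequence. Let $K$ be the kernel of $G(v)$, and let $w:GX\to K$ be the map induced by $G(u)$. By Lemma \ref{ass}(1), the sequence $0\to K\to GY\to GZ\to 0$ is the direct sum of an almost split sequence $0\to X'\to Y'\to FZ\to 0$ and a split sequence of projective modules. Note that $Y'$ is projective if and only if $Y$ is.

\smallskip
(i) \emph{If $Y$ is not projective, then $w$ is an isomorphism.} By Lemma \ref{ass}(2), $w$ is a stable isomorphism. The maps
$$\alpha:\tp(GX)\lra\tp(GY)\quad\mbox{and}\quad\beta:\tp(K)\lra\tp(GY)$$
satisfy $\alpha=\beta\circ\tp(w)$. They have the same image, namely the kernel of $\tp(GY)\to\tp(GZ)$. We compare their kernels.

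The kernel of $\beta$ is $X'$ if $X'$ is simple, and zero otherwise. For a simple module $S$, the space $\Hom_B({\rm Ker}(\alpha),S)$ is the cokernel of
$$\Hom_A(Y,F^{-1}S)\lra\Hom_A(X,F^{-1}S).$$
This cokernel is zero unless $X\simeq F^{-1}S$, in which case it is $\End_A(X)/\rad(\End_A(X))\simeq\End_B(S)$. So the kernel of $\alpha$ is isomorphic to $FX$ if $FX$ is simple, and is zero otherwise.

If $X$ is projective, then so is $X'$, and $X'$ is not simple by (S5). Both kernels then vanish, and $\tp(w)$ is bijective. If $X$ is not projective, then the component $FX\to X'$ of $w$ is an isomorphism, so the two kernels have the same length. By (S1), the image of $\tp(w)$ contains $\tp(X')$, and hence the kernel of $\beta$. Again $\tp(w)$ is bijective.

Therefore $w$ is surjective. The modules $GX$ and $K$ are stably isomorphic and have isomorphic tops, so they are isomorphic. Thus $w$ is bijective.

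\smallskip
(ii) Suppose that $Y$ is projective. By (S5), $X$ and $X'$ are simple. Since $A$ and $B$ have no nodes, both are projective. In particular, $K$ is projective. Conversely, as $A$ has no semisimple summands, every simple projective $A$-module is the first term of an almost split sequence of this kind.

Let $\mathcal C$ be the category of modules in $A\modcat$ without simple projective summands. Define a functor $\widetilde G:A\modcat\to B\Modcat$ by
$$\widetilde G(U):=\Nat\big(\Hom_A(U,-)|_{\mathcal C},\,G|_{\mathcal C}\big).$$
The canonical map $G\to\widetilde G$ is an isomorphism on $\mathcal C$. If $X$ is simple projective, then $Y,Z\in\mathcal C$ and
$$0\lra\Hom_A(Z,-)\lra\Hom_A(Y,-)\lra\Hom_A(X,-)\lra 0$$
is exact on $\mathcal C$. Hence $\widetilde GX=K$. So $\widetilde G$ is a lifting with finite-dimensional values, and it is exact on the almost split sequences with projective middle term. All other almost split sequences lie in $\mathcal C$ by (S5), and $\widetilde G$ is exact on them by (i).

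\smallskip
(iii) We claim that $\Hom_B(G(-),V)$ is finitely presented for every $V\in B\modcat$. This holds for simple $V$. An exact sequence $0\to V'\to V\to V''\to 0$ gives an exact sequence
$$0\to\Hom_B(G(-),V')\to\Hom_B(G(-),V)\to\Hom_B(G(-),V'')\to\Ext^1_B(F(-),V'),$$
whose last term is finitely presented by (\ref{ext}). The claim follows by induction on the length of $V$.

Taking $V=DB$, we see that $DG$ is finitely presented. The kernel and cokernel of $D\widetilde G\to DG$ have finite length, so $D\widetilde G$ is finitely presented too. By Lemma \ref{exact}, $\widetilde G$ is exact. Thus $\widetilde G\simeq M\otimes_A-$ for $M:=\widetilde G(A)$, and $M$ is projective on each side.

\smallskip
(iv) Let $S$ be a simple $B$-module. The functors $\Hom_A(-,\Hom_B(M,S))$ and $\Hom_A(-,F^{-1}S)$ are isomorphic on $\mathcal C$. There are no nonzero maps from modules in $\mathcal C$ to simple projective modules. By Yoneda's lemma, $\Hom_B(M,S)$ is the direct sum of $F^{-1}S$ and simple projective modules. This proves (2), and shows that $\Hom_B(M,S)\ne 0$ if $S$ is not projective.

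If $S$ is projective, then it is not injective, so $S=X'$ for a suitable almost split sequence as above. Then $S$ is a summand of $K\simeq M\otimes_AX$, and again $\Hom_B(M,S)\neq 0$. Hence ${}_BM$ is a generator. $\square$

\begin{Lem}\label{morita}
The bimodules $M$ of Lemma \ref{makeexact} and $M':=\Hom_B(M,B)$ define a stable equivalence of Morita type.
\end{Lem}

{\it Proof.} Put $G=M\otimes_A-$ and $H=\Hom_B(M,-)\simeq M'\otimes_B-$. Both functors are exact. Let $\eta:{\rm id}\to HG$ and $\varepsilon:GH\to{\rm id}$ be the unit and counit of the adjunction.

\smallskip
(i) \emph{$\varepsilon_V$ is a stable isomorphism for each $V\in B\modcat$.} There is a stable isomorphism $GX\to V$ for some $X$, and it factors through $\varepsilon_V$ by adjunction. So $\varepsilon_V$ is stably a retraction. If $V$ is simple, then $GHV$ and $V$ are stably isomorphic by Lemma \ref{makeexact}(2), and the claim follows. For $V$ of greater length, choose an exact sequence $0\to V'\to V\to V''\to 0$ with nonzero end terms. Apply (S3) to it and to its image under $GH$. By induction and the four lemma, $[T,\varepsilon_V]$ is injective for all $T$. This proves the claim.

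In particular, $GH(B)$ is projective. Since $F$ is an equivalence, $M'=H(B)$ is a projective $A$-module. So $M'$ is projective on each side. The identity $\varepsilon_{GX}\circ G(\eta_X)={\rm id}$ shows that each $\eta_X$ is a stable isomorphism.

\smallskip
(ii) As ${}_BM$ is a generator, there is an exact sequence of bimodules
$$0\lra Q\lra M\otimes_AM'\lra B\lra 0.$$
It splits as a sequence of right modules, and so $Q_B$ is projective. By (i) and (S2), tensoring with any $V\in B\modcat$ gives a split exact sequence in which $Q\otimes_BV$ is projective. By Lemma \ref{bimod}, $Q$ is a projective bimodule.

A bimodule map $Q\to\Hom_R(V,V')$ is the same as a $B$-homomorphism $Q\otimes_BV\to V'$. For $V\in B\modcat$, every such map therefore extends to $M\otimes_AM'$. Now $Q$ is a summand of a finite direct sum of copies of $B\otimes B\simeq\Hom_R(DB,B)$. Hence the identity of $Q$ extends, and $M\otimes_AM'\simeq B\oplus Q$.

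\smallskip
(iii) \emph{$\eta_X$ is a section for each indecomposable $X$.} If $X$ is not projective, this follows from (i) and (S1).

Let $X$ be projective and not simple, and let $\pi:X\to S$ be the projection onto its top. Then $\eta_S$ has a retraction $\rho$. Since $HGX$ is projective, $\rho\circ HG(\pi)=\pi\rho'$ for some $\rho':HGX\to X$. We get $\pi\rho'\eta_X=\pi$, so $\rho'\eta_X$ is invertible.

Finally, let $X$ be simple projective, with almost split sequence $0\to X\to Y\to Z\to 0$. If $\eta_X$ were not a section, it would factor through $X\to Y$. Then $\eta_Z$ would factor through the projective module $HGY$. This contradicts (i).

Let $P$ be the cokernel of the bimodule map $A\to M'\otimes_BM$. Since $M'\otimes_BM$ is projective on the right and all $\eta_X$ are injective, $P_A$ is projective. Moreover, $P\otimes_AX$ is the cokernel of $\eta_X$, which is projective because $\eta_X$ is both a section and a stable isomorphism. By Lemma \ref{bimod}, $P$ is a projective bimodule. Hence $M'\otimes_BM\simeq A\oplus P$. $\square$

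\medskip
{\bf Proof of Theorem \ref{crit}}. If $F\simeq M\otimes_A-$ is of Morita type, then $M\otimes_A-$ is a lifting. The converse is given by Lemmas \ref{makeexact} and \ref{morita}. $\square$

\subsection{Existence of liftings: Proof of Theorem \ref{main}}

For $n\ge 1$, define an $(A\modcat)$-bimodule by
$$N_n(X,Y):=[FX,\Omega^nFY].$$
In the next two lemmas, $A$ and $B$ may have nodes.

\begin{Lem}\label{tower}
If $\HH^{n+2}(A\modcat,N_n)=0$ for all $n\ge 1$, then $F$ has a lifting.
\end{Lem}

{\it Proof.} Let $\mathscr S$ be the category of functors $A\modcat\to B\Stmc$, and regard $F$ as an object of $\mathscr S$. Functors to $B\Modcat$ and natural maps between them will be called \emph{strict}. A sequence $\Phi'\to\Phi\to\Phi''$ in $\mathscr S$ will be called \emph{admissible} if its value at each module is a split short exact sequence in $B\Stmc$. For $\Phi\in\mathscr S$, put
$$h^q(\Phi):=\HH^q(A\modcat,[FX,\Phi Y]).$$
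Then $h^0(\Phi)=\Hom_{\mathscr S}(F,\Phi)$, and admissible sequences give long exact sequences of the groups $h^q$.

For $\Phi\in\mathscr S$, the functor $I\Phi$ is strict, since it depends only on the modules $\Phi(Y)$. By (S4), the maps $\Psi\to I\Phi$ in $\mathscr S$ correspond to the families of stable maps $\Psi Y\to\Phi Y$. Consequently, if $\Psi$ is strict, every map $\Psi\to I\Phi$ in $\mathscr S$ is represented by a strict one. The identity maps give a map $\Phi\to I\Phi$. At each module $X$, it is stably a section of the evaluation at ${\rm id}_X$, which is a split surjection of modules. So there is an admissible sequence
$$\Phi\lra I\Phi\lra L\Phi.$$
By (S4) and (\ref{bar}), $h^q(\Omega^nI\Phi)\simeq h^q(I\Omega^n\Phi)=0$ for $q\ge 1$. Therefore
\begin{equation}\label{shift}
h^q(\Omega^nL\Phi)\simeq h^{q+1}(\Omega^n\Phi)\quad\mbox{for } q\ge 1 \mbox{ and } n\ge 0.
\end{equation}
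Define $\Phi_0:=LF$ and $\Phi_{n+1}:=\Omega L\Phi_n$. Applying (\ref{shift}) $n+1$ times, we obtain
\begin{equation}\label{obstr}
h^1(\Phi_n)\simeq h^{n+2}(\Omega^nF)=0\quad\mbox{for } n\ge 1.
\end{equation}

We construct strict functors $G_n$ together with admissible sequences $F\to G_n\to\Phi_n$. Start with $G_0=IF$. Given $G_n$, represent the composite $G_n\to\Phi_n\to I\Phi_n$ by a strict map. Together with the multiplication map, it defines an exact sequence of strict functors
$$0\lra G_{n+1}\lra G_n\oplus(B\otimes I\Phi_n)\lra I\Phi_n\lra 0.$$
The projection $t_n:G_{n+1}\to G_n$ is surjective. For each $B$-module $T$, (S3) gives an exact sequence
$$[T,\Omega G_n]\lra[T,\Omega I\Phi_n]\lra[T,G_{n+1}]\lra[T,G_n]\lra[T,I\Phi_n]$$
of functors on $A\modcat$. The first map has cokernel $[T,\Phi_{n+1}]$, and the last map has kernel $[T,F]$. By Yoneda's lemma, we get an admissible sequence $\Phi_{n+1}\to G_{n+1}\to F$, and $t_n$ equals the composite $G_{n+1}\to F\to G_n$ in $\mathscr S$. By (\ref{obstr}), the identity of $F$ lifts to a map $F\to G_{n+1}$. Hence $G_{n+1}\simeq F\oplus\Phi_{n+1}$ in $\mathscr S$, and this provides the next admissible sequence.

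For $n\ge 1$, the map $t_n$ is now ${\rm id}\oplus 0:F\oplus\Phi_{n+1}\to F\oplus\Phi_n$ in $\mathscr S$. Let $G$ be the inverse limit of the strict functors $G_n$. As all $t_n$ are surjective, there is an exact sequence
$$0\lra G\lra\prod_{n\ge 1}G_n\xrightarrow{\ 1-t\ }\prod_{n\ge 1}G_n\lra 0.$$
In $\mathscr S$, the map $1-t$ is the direct sum of the identity of $\prod\Phi_n$ and the map $(x_n)\mapsto(x_n-x_{n+1})$ on $\prod F$. So it is a retraction with kernel $F$. By (S3), $G\simeq F$ in $\mathscr S$. $\square$

\begin{Lem}\label{vanish}
If $A$ is TD-finite, then $\HH^q(A\modcat,N_n)=0$ for all $n\ge 1$ and $q\ge 3$.
\end{Lem}

{\it Proof.} We first pass to the category $\Dv(A)$. Fix $X\in A\modcat$, and let $W$ be an $n$-th cosyzygy of $\tau FX$. Since $n\ge 1$, the module $W$ is divisible. By Lemma \ref{td}(1), $W':=\overline F^{\,-1}W$ lies in $\Dv(A)$. The Auslander--Reiten formula, dimension shifting and (\ref{ext}) give isomorphisms, natural in $Y$,
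$$DN_n(X,Y)\simeq\Ext^1_B(\Omega^nFY,\tau FX)\simeq\Ext^1_B(FY,W)\simeq\Ext^1_A(Y,W').$$
If $W''$ is an injective envelope of $W'$, then
$$0\lra(-,W')\lra(-,W'')\lra(-,W''/W')\lra\Ext^1_A(-,W')\lra 0$$
is exact, and the three representing modules lie in $\Dv(A)$. By Lemma \ref{shapiro},
$$\HH^q(A\modcat,N_n)\simeq\HH^q(\Dv(A),N_n).$$

Next, write $\T(A)\cap\Dv(A)=\add(C)$ and $\Gamma=\End_A(C)$. Consider the natural map
$$\mu_{X,Y}:N_n(C,Y)\otimes_\Gamma\Hom_A(X,C)\lra N_n(X,Y).$$
It is bijective for $X\in\add(C)$. We have $N_n(X,Y)\simeq[X,F^{-1}\Omega^nFY]$, and $F^{-1}\Omega^nFY$ lies in $\T(A)$ by Lemma \ref{td}(1). By (\ref{refl}), the map $N_n(rX,Y)\to N_n(X,Y)$ is bijective. So is $\Hom_A(rX,C)\to\Hom_A(X,C)$, because $C\in\T(A)$.

If $X\in\Dv(A)$, then its quotient $rX$ lies in $\T(A)\cap\Dv(A)=\add(C)$. It follows that $\mu_{X,Y}$ is bijective and that $\Hom_A(X,C)$ is a projective $\Gamma$-module for all $X\in\Dv(A)$. Lemma \ref{finite} now shows that $\HH^q(\Dv(A),N_n)=0$ for $q\ge 3$. $\square$

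\medskip
{\bf Proof of Theorem \ref{main}}. By Lemmas \ref{vanish} and \ref{tower}, $F$ has a lifting. So (1) follows from Theorem \ref{crit}. By Lemma \ref{frob}, the Frobenius part of $A$ is representation-finite, and under the hypothesis of (3) it is zero. Hence (2) and (3) follow from (1) and Lemma \ref{hx}. $\square$

\subsection{TD-finite algebras: Proof of Corollary \ref{cor}}

An algebra is \emph{torsionless-finite} if it has only finitely many indecomposable torsionless modules in $A\modcat$; see \cite{Rin} for many examples. By \cite[Theorem 2.4]{AC}, an algebra is \emph{laura} if and only if only finitely many indecomposable modules lie on a path of nonzero maps from an indecomposable injective to an indecomposable projective module. A \emph{monomial algebra} is the quotient of a path algebra by an admissible ideal generated by paths.

\begin{Prop}\label{classes}
The algebras in the classes {\rm (a)--(e)} of the introduction are TD-finite.
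\end{Prop}

{\it Proof.} This is clear for (a), (d) and (e).

\smallskip
(b) Let $A$ be the endomorphism algebra of a generator-cogenerator over a representation-finite algebra. By the Morita--Tachikawa correspondence, $A$ has a faithful projective-injective module $Ae$ such that $eAe$ is representation-finite. A faithful module cogenerates all projective modules and generates all injective modules. So a torsionless divisible module is the image of a map in $\add(Ae)$.

Maps in $\add(Ae)$ correspond to maps between finitely generated projective $eAe$-modules. Each of the latter is a direct sum of minimal projective presentations of indecomposable modules, identity maps of indecomposable projectives, and maps from indecomposable projectives to zero. Only finitely many such summands exist, so $A$ is TD-finite.

This applies to $S_n(c,R)=\End_{R[c]}(R^n)$, since $R^n$ is a faithful module over the representation-finite self-injective algebra $R[c]$.

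\smallskip
(c) Let $A$ be monomial, and let $X$ be torsionless and divisible. Call $x\in X$ a \emph{thread} if there is a path $w$ such that every path $p$ with $px\ne 0$ is a right factor of $w$. Trivial paths are included. For a nonzero thread $x$, the nonzero elements $px$ form a basis of $Ax$, and $Ax$ is determined by the longest such $p$. Hence threads generate only finitely many modules up to isomorphism.

The basis of $DA$ dual to the path basis consists of threads, and homomorphic images of threads are threads. As $X$ is divisible, it is generated by threads $x_1,\dots,x_m$. Choose them so that $\sum_i\dim Ax_i$ is minimal. It suffices to show that the sum $X=\sum_iAx_i$ is direct.

Suppose that there is a nontrivial relation $\sum c_{i,p}\,px_i=0$ among the nonzero elements $px_i$. Choose $(j,q)$ with $c_{j,q}\ne 0$ and $q$ of minimal length. Embed $X$ in a free module $P$. The space $qP$ is spanned by the basis paths having $q$ as a left factor. If $p$ is at least as long as $q$ and does not have $q$ as a left factor, then $pP$ lies in the span of the other basis paths. Therefore
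$$qx'=0\quad\mbox{for}\quad x':=\sum_{i,p'}c_{i,qp'}\,p'x_i,$$
where the sum runs over the terms of the relation of the form $p=qp'$. By Nakayama's lemma, we still have a generating set after replacing $x_j$ by $x'$.

Let $a$ be a path with $ax'\ne 0$. Then $ap'x_i\neq 0$ and $qp'x_i\ne 0$ for some term of the sum. Since $x_i$ is a thread, one of $a$ and $q$ is a right factor of the other. As $qx'=0$, the path $a$ is a proper right factor of $q$. So $x'$ is a thread, and $\dim Ax'$ is at most the length of $q$. This is less than $\dim Ax_j$, contrary to our choice. $\square$

\medskip
{\bf Proof of Corollary \ref{cor}}. The algebras $A$ and $B$ are stably equivalent if and only if $A^\circ$ and $B^\circ$ are. Each of the three kinds of equivalence between $A^\circ$ and $B^\circ$ in the statement gives a stable equivalence. Conversely, $A^\circ$ is TD-finite by Lemma \ref{td}(2). Thus (1) and (2) follow from Theorem \ref{main}.

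For (3), let $P$ be an indecomposable $\nu$-stably projective $A^\circ$-module. The modules $\nu^iP$ are projective and injective, and they are not simple because $A^\circ$ has no semisimple summands. So the maps $\nu^iP\to\tp(\nu^iP)\to\nu^{i+1}P$ form an infinite chain of nonzero radical maps between indecomposable projective modules. This forces an oriented cycle in the quiver. Hence no such $P$ exists, and Theorem \ref{main}(3) applies. $\square$

\section{Examples and questions}\label{s4}

The first example shows that nodes must be excluded from Theorem \ref{main}.

\begin{Bsp}
Let $A=R[x]/(x^2)$, and let $B$ be the algebra of upper triangular $2\times 2$ matrices over $R$. Both are representation-finite, and both stable categories are equivalent to $R\modcat$. The algebras are not stably equivalent of Morita type, since only $B$ has finite global dimension. Here the simple $A$-module is a node, and $A^\circ\simeq B$.
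\end{Bsp}

In Corollary \ref{cor}(2), one can use neither Morita equivalences nor arbitrary derived equivalences.

\begin{Bsp}
Let $R$ be algebraically closed, and let $S(a,b,c)$ be the centralizer of a nilpotent matrix with Jordan blocks of sizes $a>b>c$. This algebra is TD-finite, and it has no nodes by \cite[Lemma 2.10]{LX}. By \cite[Examples 4.3 and 4.4]{LX}, the algebras $S(5,4,2)$ and $S(5,3,1)$ are stably equivalent but not Morita equivalent, while $S(5,4,1)$ and $S(5,2,1)$ are derived equivalent but have different representation types, and so are not stably equivalent.

Theorem \ref{main} applies to all four algebras, including the representation-infinite algebra $S(5,2,1)$. Any algebra without nodes and semisimple summands that is stably equivalent to one of them is derived equivalent to it, and therefore has center $R[x]/(x^5)$.
\end{Bsp}

Many algebras of wild representation type are determined by their stable categories.

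\begin{Bsp}
Let $A$ be a tilted algebra, or a monomial algebra whose quiver has no oriented cycles. Suppose that $A$ has neither nodes nor semisimple summands. By Corollary \ref{cor}(3), every stably equivalent algebra without nodes and semisimple summands is Morita equivalent to $A$. By Theorem \ref{main}(3), every autoequivalence of $A\stmc$ is induced by an autoequivalence of $A\modcat$.
\end{Bsp}

Over a self-injective algebra, every module is torsionless and divisible. So Theorem \ref{main} does not cover self-injective algebras of infinite representation type. For these, Theorem \ref{crit} and Lemma \ref{tower} only reduce the problem to the construction of a lifting. Nor do we obtain new cases of the Auslander--Reiten conjecture on the number of non-projective simple modules: for TD-finite algebras, it already follows from Lemma \ref{frob} and the results of \cite{MV2}. We end with three questions.

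\medskip
{\bf Question 1}. For which self-injective algebras of infinite representation type do the groups in Lemma \ref{tower} vanish? The case of Brauer graph algebras is relevant to the problem, recorded in \cite{LCLX}, of whether this class is closed under stable equivalence.

\smallskip
{\bf Question 2}. Does Corollary \ref{cor}(3) hold without the assumption that $A$ is TD-finite?

\smallskip
{\bf Question 3}. Does Theorem \ref{main}(2) hold over every perfect field?

{\footnotesize
\begin{thebibliography}{99}

\bibitem{As}{\sc H. Asashiba}, On a lift of an individual stable equivalence to a standard derived equivalence for representation-finite self-injective algebras, \emph{Algebr. Represent. Theory} \textbf{6} (2003) 427-447.

\bibitem{AC}{\sc I. Assem} and {\sc F. U. Coelho}, Two-sided gluings of tilted algebras, \emph{J. Algebra} \textbf{269} (2003) 456-479.

\bibitem{AR1}{\sc M. Auslander} and {\sc I. Reiten}, Stable equivalence of Artin algebras, In: \emph{Lecture Notes in Math.} \textbf{353}, Springer, Berlin, 1973, 8-71.

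\bibitem{AR2}{\sc M. Auslander} and {\sc I. Reiten}, Stable equivalence of dualizing $R$-varieties, \emph{Adv. Math.} \textbf{12} (1974) 306-366.

\bibitem{ARS}{\sc M. Auslander}, {\sc I. Reiten} and {\sc S. O. Smal\o}, \emph{Representation theory of Artin algebras}, Cambridge Studies in Advanced Mathematics \textbf{36}, Cambridge University Press, Cambridge, 1995.

\bibitem{BM}{\sc A. Beligiannis} and {\sc N. Marmaridis}, Left triangulated categories arising from contravariantly finite subcategories, \emph{Comm. Algebra} \textbf{22} (1994) 5021-5036.

\bibitem{Br}{\sc M. Brou\'e}, Equivalences of blocks of group algebras, In: \emph{Finite-dimensional algebras and related topics}, Kluwer, Dordrecht, 1994, 1-26.

\bibitem{CKL}{\sc A. Chan}, {\sc S. Koenig} and {\sc Y. M. Liu}, Simple-minded systems, configurations and mutations for representation-finite self-injective algebras, \emph{J. Pure Appl. Algebra} \textbf{219} (2015) 1940-1961.

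\bibitem{CXg}{\sc P. Y. Chen} and {\sc B. H. Xing}, Stable equivalence of quadratic monomial algebras, arXiv:2611.05889.

\bibitem{CX}{\sc Z. X. Chen} and {\sc C. C. Xi}, Singular equivalences and homological conjectures, arXiv:2603.20643.

\bibitem{Du}{\sc A. Dugas}, Tilting mutation of weakly symmetric algebras and stable equivalence, \emph{Algebr. Represent. Theory} \textbf{17} (2014) 863-884.

\bibitem{DM}{\sc A. Dugas} and {\sc R. Mart\'inez-Villa}, A note on stable equivalences of Morita type, \emph{J. Pure Appl. Algebra} \textbf{208} (2007) 421-433.

\bibitem{DKS}{\sc W. G. Dwyer}, {\sc D. M. Kan} and {\sc J. H. Smith}, Homotopy commutative diagrams and their realizations, \emph{J. Pure Appl. Algebra} \textbf{57} (1989) 5-24.

\bibitem{HX1}{\sc W. Hu} and {\sc C. C. Xi}, Derived equivalences and stable equivalences of Morita type I, \emph{Nagoya Math. J.} \textbf{200} (2010) 107-152.

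\bibitem{HX2}{\sc W. Hu} and {\sc C. C. Xi}, Derived equivalences and stable equivalences of Morita type II, \emph{Rev. Mat. Iberoam.} \textbf{34} (2018) 59-110.

\bibitem{Ke}{\sc B. Keller}, Bimodule complexes via strong homotopy actions, \emph{Algebr. Represent. Theory} \textbf{3} (2000) 357-376.

\bibitem{LCLX}{\sc N. Q. Li}, {\sc P. Y. Chen}, {\sc Y. M. Liu} and {\sc B. H. Xing}, Classification of Brauer graph algebras under stable equivalence of Morita type, arXiv:2608.22715.

\bibitem{LL}{\sc N. Q. Li} and {\sc Y. M. Liu}, The liftability question for stable equivalences between representation-finite self-injective algebras, \emph{Osaka J. Math.} \textbf{60} (2023).

\bibitem{LX}{\sc X. G. Li} and {\sc C. C. Xi}, Derived and stable equivalences of centralizer matrix algebras, arXiv:2312.08794.

\bibitem{MV1}{\sc R. Mart\'inez-Villa}, Algebras stably equivalent to $l$-hereditary, In: \emph{Lecture Notes in Math.} \textbf{832}, Springer, Berlin, 1980, 396-431.

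\bibitem{MV2}{\sc R. Mart\'inez-Villa}, Properties that are left invariant under stable equivalence, \emph{Comm. Algebra} \textbf{18} (1990) 4141-4169.

\bibitem{Mi}{\sc B. Mitchell}, Rings with several objects, \emph{Adv. Math.} \textbf{8} (1972) 1-161.

\bibitem{Mu}{\sc F. Muro}, Enhanced finite triangulated categories, \emph{J. Inst. Math. Jussieu} \textbf{21} (2022) 741-783.

\bibitem{Ri1}{\sc J. Rickard}, Derived equivalences as derived functors, \emph{J. Lond. Math. Soc.} \textbf{43} (1991) 37-48.

\bibitem{Ri2}{\sc J. Rickard}, Some recent advances in modular representation theory, In: \emph{Algebras and modules I}, CMS Conf. Proc. \textbf{23}, Amer. Math. Soc., Providence, 1998, 157-178.

\bibitem{Rin}{\sc C. M. Ringel}, On the representation dimension of artin algebras, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} \textbf{7} (2012) 33-70.

\end{thebibliography}
}
\end{document}
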